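\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\title[Layer Constructions and Power-Law Bounds for the Close-Packed Rod Problem]{Layer Constructions and Power-Law Bounds\\ for the Close-Packed Rod Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_d(k)$ be the entropy per site of the tilings of $\Z^d$ by straight rods of length $k$. Dhar and Rajesh showed that $S_2(k)\sim k^{-2}\log k$, and conjectured the same asymptotics in every dimension. We disprove the conjecture for every $d\ge3$, by showing that $S_d(k)\ge c_dk^{-d/(d-1)}$. We also prove that $S_d(k)\le C_dk^{-1-\epsilon_d}$ with $\epsilon_d>0$. Thus the exponent of decay takes infinitely many different values as $d$ varies.
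\end{abstract}

\maketitle

\noindent\textbf{Keywords and phrases:} rigid rods, $k$-mers, entropy of tilings, layer decomposition, super-universality.

\section{Introduction}
\label{Intro}

This paper concerns the entropy per site, $S_d(k)$, of the tilings of $\Z^d$ by straight rods of $k$ sites, when $d$ is fixed and $k$ is large. The case $k=2$ is the dimer problem, solved for $d=2$ in \cite{Fisher,Kasteleyn}. For longer rods in the plane, Gagunashvili and Priezzhev \cite{GP} obtained
\begin{align}
S_2(k)\le k^{-2}\log(\gamma k),\qquad \gamma=1.60\dots.
\end{align}
Dhar and Rajesh \cite{DR} found a matching lower bound by counting tilings of strips, so that
\begin{align}
\label{plane}
S_2(k)=(1+o(1))\,k^{-2}\log k .
\end{align}
For $d\ge3$ the best bounds known to us are
\begin{align}
\label{old}
(1-o(1))\,\frac{\log k}{k^2}\le S_d(k)\le\frac{\log d}{k}.
\end{align}
The first comes from tiling parallel planes independently. The second holds because the lexicographically first uncovered site can be covered in at most $d$ ways. Simulations of nearly close-packed rods in $\Z^3$ show a phase made of weakly interacting planes \cite{VDR}. On the strength of this and of a perturbation series, Dhar and Rajesh proposed that the lower bound in \eqref{old} is the truth, a property they called super-universality.

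\begin{conjecture}[{\cite[(1)]{DR}}]
\label{conj}
For every $d\ge2$ one has $\lim_{k\to\infty}k^2S_d(k)/\log k=1$.
\end{conjecture}

We show that the conjecture fails in every dimension $d\ge3$, and that neither side of \eqref{old} has the right exponent. There are positive constants $c_d,C_d,\epsilon_d$ such that
\begin{align}
\label{main}
c_d\,k^{-d/(d-1)}\le S_d(k)\le C_d\,k^{-1-\epsilon_d}\qquad\text{for all }d\ge3,\ k\ge2 .
\end{align}
On the cubic lattice the entropy is therefore at least of order $k^{-3/2}$. We do not determine the exact exponent.

The lower bound shares one ingredient with the layer method of Federbush and Friedland \cite{FF}. To compare the monomer-dimer entropies in dimensions $d$ and $d-1$, they cut a box into hyperplanes, place horizontal dimers in each hyperplane around a set of holes, and fill the holes with vertical dimers. They match the holes of adjacent layers by the Cauchy--Schwarz inequality. For rods we match them by an explicit design, as follows.

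A chain of cubes of side $k$ can be tiled so that the rods carry a monotone surface from the first cube to the last. The surface $c_1+\dots+c_d=i$ can be perturbed at each of its points independently, so it holds much information. But the chain can advance only within one orthant, fixed by the slope of the surface. It cannot close up, and so the information yields no entropy. Layers remove this obstacle. We slice $O(k)$ surfaces into their horizontal layers, move each layer inside a hyperplane, and restack the layers into surfaces of reflected slope. Vertical rods fill the gaps. After $2d$ reflections the chains close, and we have stored $k^d$ bits in $O(k^{d/(d-1)})$ cubes.

The upper bound rests on an estimate for sets that are monotone in coordinate planes, with a cyclically inconsistent choice of directions. In three dimensions these are the tripod packings, or $2$-comparable sets, studied in \cite{Tiskin,Loh,GL}. We need the estimate in all dimensions, and we prove it as a tool.

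Section \ref{Prelim} fixes the definitions and collects some lemmas on layers and paths. The lower bound is proved in Section \ref{Lower}. Section \ref{Frus} contains the auxiliary estimate, and Section \ref{Upper} the upper bound. In Section \ref{Concl} we draw the consequences for Conjecture \ref{conj} and for the dependence on $d$.

\section{Preliminary Results}
\label{Prelim}

Let $d,k\ge2$. Write $\br n=\{0,\dots,n-1\}$ and $\one=(1,\dots,1)$, and let $e_1,\dots,e_d$ be the unit vectors. A \emph{rod} is a set $\{a+qe_l:q\in\br k\}\subset\Z^d$. It is \emph{vertical} if $l=d$, and \emph{horizontal} otherwise. Put $K=\br k^d$ and $K'=\br k^{d-1}$. The \emph{cell} with label $P\in\Z^d$ is the cube $kP+K$. It is a stack of $k$ horizontal \emph{plates}, each of which can be tiled by rods. Constants in $O(\cdot)$ depend only on the dimension.

Let $Z(\Omega)$ be the number of tilings of a finite set $\Omega$ by rods. Let $Z^*(\Omega)$ be the number of families of disjoint rods which all meet $\Omega$ and together cover it. With $\Lambda_M=\br{Mk}^d$, define
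\begin{align}
S_d(k)=\lim_{M\to\infty}\frac{\log Z(\Lambda_M)}{|\Lambda_M|},\qquad
S_d^*(k)=\lim_{M\to\infty}\frac{\log Z^*(\Lambda_M)}{|\Lambda_M|}.
\end{align}
The first is the entropy of \cite{DR}. The second allows arbitrary boundary conditions. Dividing a large box into translates of $\Lambda_M$ and a remainder of negligible volume shows that the limits exist, and that for every $M$
\begin{align}
\label{finite}
\frac{\log Z(\Lambda_M)}{|\Lambda_M|}\le S_d(k)\le S_d^*(k)\le\frac{\log Z^*(\Lambda_M)}{|\Lambda_M|}.
\end{align}
The rods that cross the boundary of $\Lambda_M$ are specified by an overhang in $\br k$ at each end of each lattice line through $\Lambda_M$. Hence
\begin{align}
\label{boundary}
Z^*(\Lambda_M)\le k^{2d(Mk)^{d-1}}\max_{\Omega\subseteq\Lambda_M}Z(\Omega).
\end{align}

In its simplest form the layer method gives a recursive inequality.

\begin{proposition}
\label{recur}
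$S_d(k)\le S_d^*(k)\le S_{d+1}(k)$.
\end{proposition}

\pf Let $\Omega\subseteq\Lambda_M$. Tile the layers of $\Omega\times\br{Mk}$ independently, and fill the rest of $\Lambda_M\times\br{Mk}$ with rods in the last direction. This gives $Z(\Omega)^{Mk}$ tilings. Now use \eqref{boundary} and let $M\to\infty$. \qed

\medskip
We shall need layers whose holes lie at different heights.

\begin{lemma}
\label{column}
Suppose $E\subseteq K$ meets each vertical line of $K$ in an initial segment. Let $0\le h(0)\le\dots\le h(k-1)<h_*$ be integers. Remove from the column $K'\times\br{kh_*}$ the set $E$, and also the sites $(c',z+kh(z))$ for which $(c',z)\in K\setminus E$. What remains can be tiled by vertical rods.
\end{lemma}

\pf Fix $c'\in K'$. Put $g(z)=0$ if $(c',z)\in E$, and $g(z)=h(z)$ otherwise. Then $g$ is nondecreasing, and the heights removed above $c'$ are $z+kg(z)$, $z\in\br k$. The gaps have lengths $kg(0)$, $k(g(z+1)-g(z))$ and $k(h_*-1-g(k-1))$. \qed

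\medskip
Let $s\in\{\pm1\}^d$. An \emph{$s$-path} is a lattice path with steps in $\{s_1e_1,\dots,s_de_d\}$. We call a $\one$-path \emph{increasing}. A set $I\subseteq K$ is an \emph{$s$-ideal} if $c\in I$ and $c-s_le_l\in K$ imply $c-s_le_l\in I$.

\begin{lemma}
\label{carry}
If $I$ is an $s$-ideal and $P_0,\dots,P_q$ is an $s$-path with $q\ge1$, then rods tile the set
\begin{align}
\bigl(kP_0+(K\setminus I)\bigr)\ \cup\bigcup_{0<j<q}(kP_j+K)\ \cup\ (kP_q+I).
\end{align}
\end{lemma}

\pf Consider one step $P_{j+1}=P_j+s_le_l$. Each line of $K$, oriented by $s_le_l$, meets $I$ in its first $t$ sites, for some $t$. The last $k-t$ sites of this line in the cell $P_j$ and its first $t$ sites in the cell $P_{j+1}$ form a rod. These rods tile $(kP_j+(K\setminus I))\cup(kP_{j+1}+I)$. Take the union over $j$. \qed

\medskip
We say that the path \emph{carries} $I$ when this tiling is used. The lemma applies equally inside a horizontal hyperplane, with plates in place of cells.

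Finally, we need many disjoint monotone paths in a small box. Layouts of this size are familiar in circuit design \cite{Rosenberg}. We use the following result of Alon, Chung and Graham \cite{ACG}. Every permutation of the vertices of a Cartesian product of $j$ paths, with $n$ vertices each, is a product of at most $2jn$ permutations, each of which exchanges the ends of the edges in some matching.

\begin{lemma}
\label{route}
For each $D\ge2$ there is a constant $\Gamma\ge3$ with the following property. Let $n$ be a positive multiple of $4$, and let $R\ge\Gamma n$ be an integer. Let $(a_i)$ be distinct points of $4\Z^D\cap[-n,n]^D$ in the hyperplane $x_p=0$, and let $(b_i)$ be equally many distinct points of that set in the hyperplane $x_q=0$. If $D=2$, assume that $p=q$ and that the two families occur in the same order on this line. Then there are pairwise disjoint increasing paths from $a_i$ to $b_i+R\one$.
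\end{lemma}

\pf If $D=2$, say $a_i=(0,u_i)$ and $b_i=(0,v_i)$, use the nested paths
\[
(0,u_i)\to(n-u_i,u_i)\to(n-u_i,v_i+R)\to(R,v_i+R).
\]

Let $D\ge3$. We first bring the paths to the hyperplane $x_q=n$. If $p=q$ they go straight. Otherwise path $i$ follows $e_p$ until $x_p=n-(a_i)_q$, and then follows $e_q$. These paths are nested, hence disjoint. Their ends, with the coordinate $q$ omitted, lie in the grid $\mathcal G=4\Z^{D-1}\cap[-2n,2n]^{D-1}$.

Now regard $x_q$ as time, and the ends of the paths as pebbles in $\Z^{D-1}$. At each of the times $n+1,\dots,R$ the pebbles may move along disjoint increasing paths, possibly of length zero. By \cite{ACG}, some $U=O(n)$ rounds of exchanges of neighbours in $\mathcal G$ take each pebble to its $b_i$. We perform each round together with a translation by $6\cdot\one$. In a round, every coordinate of every pebble must then grow by $2$, $6$ or $10$.

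Split the pebbles into $3^{D-1}$ classes by their positions modulo $12$, and move one class at each time. A moving pebble takes one step in the first direction. It then makes all its steps in the other directions, except for one step in the second. It then completes its steps in the first direction, and takes the last step. Every intermediate point has an odd coordinate, whereas the old and new positions of all pebbles have even coordinates. Old and new positions differ modulo $4$. The paths of one class stay in disjoint cubes of side $10$. So no collision occurs.

After the $U$ rounds the pebbles are at $b_i+6U\cdot\one$, and $R-n-3^{D-1}U$ times remain. At each of them we may translate all pebbles by $0$, $\one$ or $2\cdot\one$, since they are spaced at least $4$ apart. For large $\Gamma$ this supplies the missing translation by $(R-6U)\one$. \qed

\section{A Lower Estimate of $S_d(k)$}
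\label{Lower}

Here we prove the first half of \eqref{main}, in a finite form.

\begin{theorem}
\label{lower}
Let $d\ge3$ and $k\ge2$. There is an $M=O(k^{1/(d-1)})$ such that $Z(\Lambda_M)\ge2^{k^d}$. Consequently $S_d(k)\ge c_dk^{-d/(d-1)}$.
\end{theorem}

We shall attach a tiling to every function $\beta:K\to\{0,1\}$. Set
\begin{align}
m=\lceil(dk)^{1/(d-1)}\rceil,\qquad N=m^{d-1}\ge dk .
\end{align}
For $s\in\{\pm1\}^d$ and $i\in\Z$ define
\begin{align}
\ell_s(c)=\sum_{l:\,s_l=1}c_l+\sum_{l:\,s_l=-1}(k-1-c_l),\qquad
I_i^s=\{c\in K:\ell_s(c)+\beta(c)\le i\}.
\end{align}
A step $-s_le_l$ lowers $\ell_s$ by $1$ and raises $\beta$ by at most $1$. So $I_i^s$ is an $s$-ideal, whatever $\beta$ is. If $i\notin\br N$, then $I_i^s$ is $\varnothing$ or $K$.

The next lemma builds a \emph{junction}, which converts the ideals for one sign vector into the ideals for a neighbouring one.

\begin{lemma}
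\label{junction}
Let $s=\one$ and $\tilde s=(1,\dots,1,-1)$. There are a multiple $n\ge12m$ of $4$ with $n=O(m)$, and distinct points $a_i,b_i\in4\Z^d\cap[-n,n]^d$, $i\in\br N$, all independent of $\beta$, such that the following holds. The $a_i$ lie in $\{x_d=0,\ x_1<0\}$ and the $b_i$ lie in $\{x_d=0,\ x_1>0\}$. With $J=\Z^d\cap([-n,n]^{d-1}\times[1,12m-1])$, the set
\begin{align}
\label{jset}
\bigcup_{P\in J}(kP+K)\ \cup\bigcup_{i\in\br N}\bigl(ka_i+(K\setminus I_i^s)\bigr)\ \cup\bigcup_{j\in\br N}\bigl(kb_j+I_j^{\tilde s}\bigr)
\end{align}
can be tiled by rods for every $\beta$.
\end{lemma}

\pf \emph{The layers.} For $I\subseteq K$ and $z\in\br k$ put $I(z)=\{c'\in K':(c',z)\in I\}$. Since $\ell_{\tilde s}(c',z)=\ell_s(c',z)+k-1-2z$, we have
\begin{align}
\label{layers}
I_i^s(z)=I_j^{\tilde s}(z)\qquad\text{whenever}\qquad j=i+k-1-2z .
\end{align}
Thus the two families have the same layers, differently grouped. By a \emph{triple} we mean $(i,j,z)$ as in \eqref{layers}, with $z\in\br k$ and with at least one of $i,j$ in $\br N$.

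\emph{The heights.} Let $w=m^{d-2}$, and write each integer $i$ as $i^+w+i^-$ with $i^-\in\br w$. Give the triple $(i,j,z)$ the height
\begin{align}
h=3i^+-j^++5m .
\end{align}
As $|i-j|<k\le N$, both $i^+$ and $j^+$ lie in $[-m,2m)$. So $1\le h<12m$. The heights have two further properties.
\begin{itemize}
\item[(a)] For fixed $i$, and also for fixed $j$, the height is nondecreasing in $z$. Indeed, as $z$ grows, $j$ decreases in the first case and $i$ increases in the second.
\item[(b)] The pair $(z,h)$ determines $i^+$ and $j^+$. Indeed, $z$ determines $j-i$, which leaves two consecutive values for $j^+-i^+$. The parity of $h=2i^+-(j^+-i^+)+5m$ selects one of them, and then $h$ gives $i^+$.
\end{itemize}

\emph{The columns.} Let $\rho(i)\in\Z^{d-2}$ be $8$ times the vector of base $m$ digits of $i^-$. Let $f$ be the first unit vector of $\Z^{d-2}$. Fix a multiple $R=O(m)$ of $4$ that is admissible in Lemma \ref{route} for $D=d-1$, with $8m$ in place of $n$. Put
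\begin{align}
a_i=\bigl(-4i^+-4,\ \rho(i),\ 0\bigr),\qquad b_j=\bigl(R+4j^++4,\ \rho(j)+8f+R\one,\ 0\bigr),
\end{align}
and choose $n$ accordingly. Over each of these points stands a column of $12m$ cells, the point itself labelling the lowest one.

Apply Lemma \ref{column} to the column over $a_i$, with $E=I_i^s$ and with the heights of the triples $(i,\cdot,z)$. Apply it to the column over $b_j$, with $E=K\setminus I_j^{\tilde s}$ and with the heights of the triples $(\cdot,j,z)$. The hypotheses hold by (a). Vertical rods now cover the part of \eqref{jset} in the columns, except for the following holes. For a triple $(i,j,z)$ of height $h$, the hyperplane of sites $x_d=z+kh$ contains a hole of shape $K'\setminus I_i^s(z)$ over $a_i$, if $i\in\br N$. It contains a hole of shape $I_j^{\tilde s}(z)$ over $b_j$, if $j\in\br N$.

\emph{The horizontal rods.} Suppose one of $i,j$ is outside $\br N$. By \eqref{layers} the single hole of this triple is empty or is a whole plate, and we tile it directly.

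Now fix a hyperplane $x_d=z+kh$, and consider its triples with $i,j\in\br N$. By (b) they share $i^+$ and $j^+$. So the points $\rho(i)$ are distinct, the points $\rho(j)$ are distinct, and $j^--i^-$ is constant. Lemma \ref{route} gives disjoint increasing paths in $\Z^{d-1}$ from $(0,\rho(i)+4f)$ to $(R,\rho(j)+4f+R\one)$. For $d=3$ its hypothesis on order holds because $j^--i^-$ is constant. Extend each path at its two ends by the segments
\begin{gather*}
(-4i^+-4,\rho(i))\to(-4i^+-4,\rho(i)+4f)\to(0,\rho(i)+4f),\\
(R,\rho(j)+4f+R\one)\to(R+4j^++4,\rho(j)+4f+R\one)\to(R+4j^++4,\rho(j)+8f+R\one).
\end{gather*}
The extended paths are increasing and disjoint. They meet the columns only at their ends. For no column has $0\le x_1\le R$, while $x_2\equiv0\pmod 8$ at each $a_i$, and $x_2\equiv R\pmod8$ at each $b_j$.

Let the path of $(i,j,z)$ carry the ideal $I_i^s(z)$ in this hyperplane. By Lemma \ref{carry} and \eqref{layers}, this fills the two holes of the triple and the plates between them. Do this in every hyperplane. The rest of \eqref{jset} is a union of whole plates, which we tile one at a time. \qed

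\medskip
\noindent\textbf{Proof of Theorem \ref{lower}.} Let $t$ range over $\Z/2d\Z$. Put $s^0=\one$, and obtain $s^{t+1}$ from $s^t$ by reversing the sign of the coordinate congruent to $t+1$ modulo $d$. Then $s^{t+d}=-s^t$, so that $\sum_ts^t=0$.

Permutations of the coordinates and the reflections $x_l\mapsto k-1-x_l$ preserve rods, act on the labels of cells as signed permutations, and permute the functions $\ell_s$. Applying them to Lemma \ref{junction}, we obtain for each $t$ a junction from $s^t$ to $s^{t+1}$, with terminals $a_i^t$ and $b_i^t$.

Take $R=O(m)$ as in Lemma \ref{route}, now for $D=d$ and the $n$ of Lemma \ref{junction}. Choose $o_t\in\Z^d$ with $o_t-o_{t-1}=Rs^t$, and translate junction $t$ by $o_t$ cells. After reflecting coordinates, Lemma \ref{route} gives $N$ disjoint $s^t$-paths from $o_{t-1}+b_i^{t-1}$ to $o_t+a_i^t$. We call this family \emph{link} $t$.

We check that these pieces share no cells other than the terminals. In the coordinates of Lemma \ref{junction} for junction $t$, monotonicity confines link $t$ to $\{x_d\le0,\ x_1<0\}$ and link $t+1$ to $\{x_d\le0,\ x_1>0\}$. The box $J$ lies in $\{x_d\ge1\}$. So these three sets are disjoint.

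For the other pairs, let $Q_t$ be the cube with opposite corners $o_{t-1}$ and $o_t$, and use the maximum norm. Link $t$ lies within distance $n$ of $Q_t$, and junction $t$ lies within distance $n$ of $o_t\in Q_t\cap Q_{t+1}$. Some coordinate has the same sign in all of $s^t,\dots,s^{t+d-1}$. Measure it from $o_{t-1}$ in that direction. Then $Q_t$ projects to $[0,R]$, the cube $Q_{t+r}$ projects to $[rR,(r+1)R]$ for $2\le r<d$, and $Q_{t+d}$ projects to $[(d-1)R,dR]$. Since $d\ge3$, any two nonconsecutive cubes are at distance at least $R>2n$. For each remaining pair of pieces, one can choose two nonconsecutive cubes with one piece near each. So these pairs are disjoint as well.

All the pieces lie in a cube of $M^d$ cells with $M=O(m)$. Given $\beta$, let path $i$ of link $t$ carry $I_i^{s^t}$, and tile the junctions by Lemma \ref{junction}. In each terminal cell the path and the junction cover complementary sets. Tile the unused cells in any way. This produces a tiling of a translate of $\Lambda_M$.

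The tiling determines $\beta$. Let $c\in K$ and $i=\ell_{\one}(c)\in\br N$. Path $i$ of link $0$ does not depend on $\beta$; let $e_l$ be its first step. The line through $c$ in direction $e_l$ meets $I_i^{\one}$ in exactly $c_l+1-\beta(c)$ sites. So the two values of $\beta(c)$ place on this line two rods that differ by a unit shift. They overlap, so only one of them occurs in the tiling. Hence $Z(\Lambda_M)\ge2^{k^d}$, and \eqref{finite} gives $S_d(k)\ge M^{-d}\log2$. \qed

\section{An Estimate for Frustrated Sets}
\label{Frus}

Let $r\ge2$, take indices modulo $r$, and let $\sigma_1,\dots,\sigma_r\in\{\pm1\}$ have product $-1$. A set $C\subset\Z^r$ is \emph{frustrated}, for these signs, if
\begin{align}
\label{frus}
\sigma_i(x_i-y_i)(x_{i+1}-y_{i+1})<0
\end{align}
whenever distinct points $x,y\in C$ agree outside the coordinates $i$ and $i+1$. In particular no two points of $C$ differ in just one coordinate. For $r=2$ there is at most one point.

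\begin{proposition}
\label{power}
For each $r\ge2$ there is a $\delta>0$ such that every frustrated set in $\br n^r$ has $O(n^{r-1-\delta})$ points.
\end{proposition}

For $r=3$, Gowers and Long \cite{GL} proved such a bound under an extra hypothesis of acyclicity. They cut the box into a bounded number of blocks, and applied a removal lemma to the pattern of occupied blocks. We follow that outline, but control the pattern by entropy. The base case below extends an argument given for $r=3$ in \cite{Loh,GL}; see also \cite{Tiskin}.

\begin{lemma}
\label{removal}
For fixed $r\ge3$, a frustrated set $C\subseteq\br b^r$ has $o(b^{r-1})$ points as $b\to\infty$.
\end{lemma}

\pf Form the $r$-partite $(r-1)$-uniform hypergraph whose edges are the points of $C$ with one coordinate deleted. A clique on $r$ vertices is a point $o$ such that, for each $i$, some $o+t_ie_i$ is in $C$. If no $t_i$ vanishes, then \eqref{frus} gives $\sigma_it_it_{i+1}>0$ for all $i$, contrary to $\prod\sigma_i=-1$. So the cliques are exactly the points of $C$. They are edge-disjoint, and there are at most $b^{r-1}$ of them. The hypergraph removal lemma \cite{Gowers,NRS,RS} states that an $(r-1)$-uniform hypergraph on $rb$ vertices with $o(b^r)$ such cliques loses all of them upon deletion of $o(b^{r-1})$ suitable edges. \qed

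\medskip
\noindent\textbf{Proof of Proposition \ref{power}.} We may assume that $r\ge3$ and that $n$ is a power of $2$. In this proof logarithms have base $2$, and $H$ and $\mathrm I$ denote Shannon entropy and mutual information. Let $L$ be a large integer, to be chosen in terms of $r$. The terms $O(1)$ below do not depend on $L$. Define $\kappa$ and $\mu$ by
\begin{align}
\label{param}
\kappa=\frac1{4r},\qquad r\mu=r-\kappa(r-1)-\frac\kappa L .
\end{align}
Then $0<\mu<1$ and $\kappa+\mu\ge1$.

Let $C$ be frustrated. Consider pairs $(X,B)$, where $B\subseteq\br n^r$ is a product of dyadic intervals and $X$ is a random point of $C\cap B$, with any law. Let $Y_i$ be $X$ with the coordinates $i,i+1$ deleted, and set
\begin{align}
\Phi(X,B)=\sum_iH(X\mid Y_i)-\kappa H(X)-\mu\log|B| .
\end{align}
We claim that $\Phi\le\kappa L$ always. This suffices. For if $X$ is uniform on $C$ and $B=\br n^r$, then $H(X\mid Y_i)\ge\log|C|-(r-2)\log n$, and the claim becomes
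\[
(r-\kappa)\log|C|\le\kappa L+\bigl((r-\kappa)(r-1)-\kappa/L\bigr)\log n .
\]

We shall use the following consequence of the chain rule. Let $A_i$ be a function of $X_i$ for each $i$, and let $A_{-j}=(A_i)_{i\ne j}$. Reveal these variables in cyclic order, in either direction, starting next to $j$. This gives
\begin{align}
\label{chain}
H(A_{-j})\ge\sum_{i\ne j}H(A_i\mid Y_i),\qquad H(A_{-j})\ge\sum_{i\ne j-1}H(A_{i+1}\mid Y_i).
\end{align}

By compactness some pair $(X,B)$ maximizes $\Phi$. Let $B$ have sides $2^{n_1},\dots,2^{n_r}$, and put $h_i=H(X\mid Y_i)$. Given $Y_i$, the coordinate $X_i$ determines $X$. So $h_i\le n_i$, and \eqref{chain} gives $H(X)\ge\sum_{i\ne j}h_i$. Hence, for every $j$,
\[
\Phi(X,B)\le(1-\kappa-\mu)\sum_ih_i+\kappa h_j\le\kappa n_j .
\]
It remains to exclude the case in which all $n_j\ge L$. Assume that case. Let $A_j\in\br{2^L}$ consist of the first $L$ binary digits of the position of $X_j$ in its side of $B$, and put $A=(A_1,\dots,A_r)$.

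\emph{Step 1: the use of maximality.} Let $W$ be a function of $X$, and let $B_W\subseteq B$ be a dyadic box, determined by $W$, that contains $X$. Conditioning on a value of $W$ and passing to $B_W$ cannot increase $\Phi$. Averaging over $W$ gives
\begin{align}
\label{test}
\sum_iH(W\mid Y_i)\ge\kappa H(W)+\mu\,\E\log\frac{|B|}{|B_W|}.
\end{align}
Given $Y_i$, the pair $(A_i,A_{i+1})$ ranges over a weakly monotone chain. Such a chain, with at most $p$ values in each coordinate, has fewer than $2p$ points. Thus $H(A\mid Y_i)\le L+1$. Taking $W=A$ in \eqref{test} and using \eqref{param}, we get
\begin{align}
\label{first}
r(L+1)\ge\sum_iH(A\mid Y_i)\ge rL+\kappa\bigl(H(A)-(r-1)L-1\bigr).
\end{align}

\emph{Step 2: a lower bound for $H(A_{-j})$.} Define random variables
\[
\alpha_i=L+\log\Prob(A_i\mid Y_i),\qquad \alpha_i'=L+\log\Prob(A_{i+1}\mid Y_i),
\]
where the conditional probabilities are evaluated at the values actually taken. Put
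\[
u=\max\Bigl\{0,\ \bigl\lfloor\min\{\max_i\alpha_i,\ \max_i\alpha_i'\}\bigr\rfloor\Bigr\}\in[0,L],\qquad\bar u=\E u .
\]
Let $F$ be the event $\max_i\alpha_i\le\max_i\alpha_i'$. On $F$ every $\alpha_i$ is at most $u+1$, and so
\[
-\log\Prob(A_i\mid Y_i,F)\ge L-u-1+\log\Prob(F\mid Y_i).
\]
Also $\E[1_F\log\Prob(F\mid Y_i)]\ge-1$, since $p\log p\ge-1$ on $[0,1]$. The same statements hold on the complement of $F$, with $A_{i+1}$ in place of $A_i$. Apply the first inequality of \eqref{chain} to the law conditioned on $F$, and the second to the law conditioned on its complement. Since conditioning lowers entropy on average,
\begin{align}
\label{second}
H(A)\ge H(A_{-j})\ge(r-1)(L-\bar u-3).
\end{align}

\emph{Step 3: $\bar u$ is bounded.} If $u>0$, let $i_0$ and $i_1$ be the least indices with $\alpha_{i_0}\ge u$ and $\alpha'_{i_1}\ge u$. If $u=0$, put $i_0=i_1=1$. Let $\mathcal J$ be the cyclic interval $\{i_0+1,\dots,i_1\}$, which is empty if $i_0=i_1$. Obtain $A'$ from $A$ by erasing the last $u$ digits of each coordinate in $\mathcal J$. Put $\theta=(u,i_0,i_1)$ and $W=(\theta,A')$. The corresponding box has $\log(|B|/|B_W|)=rL-u|\mathcal J|$.

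Fix $\theta$, let $i$ be one of the $|\mathcal J|+1$ indices $i_0,\dots,i_1$, and fix $Y_i$. Then $A_i'$ has at most $2^{L-u}$ possible values. This is clear if $u=0$ or $i\in\mathcal J$. Otherwise $i=i_0$, and every possible value has probability at least $2^{u-L}$ given $Y_i$. In the same way $A'_{i+1}$ has at most $2^{L-u}$ possible values, because $i+1\in\mathcal J$ or $i=i_1$. So $A'$ has fewer than $2^{L-u+1}$ possible values. For the other indices $i$ it has fewer than $2^{L+1}$. Therefore
\[
\sum_iH(W\mid Y_i)\le rH(\theta)+r(L+1)-\E[u|\mathcal J|]-\bar u .
\]
By \eqref{second},
\[
H(W)\ge H(A)-\E[u|\mathcal J|]\ge(r-1)(L-2\bar u-3).
\]
Insert both bounds in \eqref{test}, and use \eqref{param} and $\mu<1$. The result is
\[
\tfrac12\bar u\le\bigl(1-2\kappa(r-1)\bigr)\bar u\le rH(\theta)+r+1 .
\]
A nonnegative integer variable with mean $\bar u$ has entropy at most $\log(e(1+\bar u))$. So $H(\theta)\le\log(1+\bar u)+O(1)$, and it follows that $\bar u=O(1)$.

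Now \eqref{first} and \eqref{second} show that $H(A)$ and every $H(A_{-j})$ equal $(r-1)L+O(1)$, and that $H(A\mid Y_i)=L+O(1)$. Let $V_i$ be $A$ with the coordinates $i,i+1$ deleted. It is a function of $Y_i$, and $H(V_i)\ge H(A_{-i})-L$. Hence
\begin{align}
\label{small}
H(A_j\mid A_{-j})=O(1),\qquad\mathrm I(A;Y_i\mid V_i)=H(A\mid V_i)-H(A\mid Y_i)=O(1).
\end{align}

\emph{Step 4: a dense frustrated set of blocks.} Make the following choices independently. For each $i$ and each value of $V_i$, draw a value of $Y_i$ from its conditional law. For each $j$ and each value of $A_{-j}$, draw a value of $A_j$ from its conditional law. Keep a value $a$ of $A$ if it passes two tests:
\begin{itemize}
\item[(i)] for each $i$, it has positive probability given the value of $Y_i$ drawn for $V_i(a)$;
\item[(ii)] for each $j$, the coordinate $a_j$ is the one drawn for $a_{-j}$.
\end{itemize}
The set $C'$ of kept values is frustrated. Indeed, (i) gives \eqref{frus} with a weak inequality, and (ii) makes it strict.

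Let $q_i(a)$ be the probability that $a$ passes (i) for the index $i$. The law of $Y_i$ given $A=a$ is supported on a set which has probability $q_i(a)$ given $V_i=V_i(a)$. Its relative entropy with respect to the latter law is thus at least $-\log q_i(a)$. So $-\E\log q_i(A)\le\mathrm I(A;Y_i\mid V_i)$. By Jensen's inequality and \eqref{small},
\[
\E|C'|=\E\Bigl[\frac1{\Prob(A)}\prod_iq_i(A)\prod_j\Prob(A_j\mid A_{-j})\Bigr]\ge2^{H(A)-O(1)}\ge2^{(r-1)L-O(1)} .
\]
For large $L$ this contradicts Lemma \ref{removal} with $b=2^L$. The claim follows. \qed

\section{An Upper Estimate of $S_d(k)$}
\label{Upper}

We turn to the second half of \eqref{main}, which holds for all boundary conditions.

\begin{theorem}
\label{upper}
For each $d\ge3$ there is an $\epsilon_d>0$ such that $S_d^*(k)=O(k^{-1-\epsilon_d})$.
\end{theorem}

Choose $\delta\in(0,1]$ so that Proposition \ref{power} holds for all $2\le r\le d$. Put
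\begin{align}
\eta=\frac\delta{(d+1)^2},\qquad M=\lceil k^\eta\rceil,\qquad t=M^2,\qquad\Lambda=\Lambda_M .
\end{align}
We may take $k$ large, and in particular $k\ge4t$. In view of \eqref{boundary} we fix $\Omega\subseteq\Lambda$ and estimate $Z(\Omega)$. We first fix a few of the rods, in the spirit of the fingerprint method of \cite{KW}. After that the other rods can only slide.

\begin{lemma}
\label{slide}
The tilings of $\Omega$ fall into at most $\exp O\bigl(|\Lambda|(\log k)^2/(Mk)\bigr)$ classes with the following property. If $T$ and $T'$ are in the same class, then $T'$ arises from $T$ by sliding each rod along its own axis through a distance at most $t$.
\end{lemma}

\pf Let $p=\log(4d|\Lambda|)/M$, which is less than $1$ for large $k$. Given $T$, form $F\subseteq T$ by keeping each rod independently with probability $p$. There are at most $d|\Lambda|$ rods in $\Lambda$. So, except with probability at most $d|\Lambda|e^{-pM}=1/4$, every rod in $\Lambda$ that meets more than $M$ rods of $T$ meets a rod of $F$. Also $|F|\le2p|\Lambda|/k$ with probability at least $1/2$. Fix a set $F=F(T)$ with both properties, and classify the tilings by $F$. There are at most $(d|\Lambda|+1)^{2p|\Lambda|/k}$ classes, as required.

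Let $F(T)=F(T')$. A rod of $T'$ either belongs to $F$ or is disjoint from all rods of $F$. In both cases it meets at most $M$ rods of $T$. The same holds with $T$ and $T'$ exchanged.

Fix a lattice line. Let $U$ and $U'$ be the unions of the rods of $T$ and of $T'$ that lie along it. Each tiling has at most $M$ such rods. Distinct sites of $U'\setminus U$ lie in distinct rods of $T$, so $|U'\setminus U|\le M^2=t$. Likewise $|U\setminus U'|\le t$. The numbers of sites of $U$ and of $U'$ before any given point therefore differ by at most $t<k$. It follows that the two tilings have equally many rods on the line. Suppose that the $j$th rods begin at $x$ and at $x'>x$. At the point $\min\{x+k,x'\}$ the two counts differ by at least $\min\{k,x'-x\}$. Hence $x'-x\le t$. \qed

\medskip
Fix a class, and a tiling $T$ in it. Define a graph $G$ on $\Lambda$ as follows. A rod of $T$ with first site $a$ and direction $e_l$ contributes the edges
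\begin{align}
\label{edges}
\{a+qe_l,\ a+(q+k)e_l\},\qquad-t\le q<t,
\end{align}
as far as they lie in $\Lambda$. Different rods contribute different edges. The rod contains every site of the segment spanned by such an edge whose distance from both ends is at least $t$.

Edges join sites that are congruent modulo $k$. So $G$ is a disjoint union of graphs $G_c$, $c\in K$, each with at most $dM^d$ edges. Let $\nu$ be the number of $c$ for which $G_c$ contains a cycle.

\begin{lemma}
\label{cycles}
The class of $T$ has at most $2^{dM^d\nu}$ members.
\end{lemma}

\pf Let $T'$ be in the class. For a rod that slides by $y>0$, mark its edges \eqref{edges} with $0\le q<y$. For a rod that slides by $y<0$, mark those with $y\le q<0$. The ends of these edges make up the symmetric difference of the old and the new rod. Since $T$ and $T'$ tile the same set, every vertex lies on an even number of marked edges. So no edge is marked in an acyclic $G_c$. The marked edges determine $T'$. \qed

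\begin{lemma}
\label{few}
$\nu=O\bigl(M^{d^2}t^dk^{d-1-\delta}\bigr)$.
\end{lemma}

\pf Take a cycle in $G_c$. A \emph{corner} is a vertex from which the two edges of the cycle leave in directions $\tau e_l$ and $\tau'e_{l'}$, with $l\ne l'$ and $\tau,\tau'\in\{\pm1\}$. Form a signed multigraph on $\{1,\dots,d\}$, in which each corner gives an edge $ll'$ of sign $-\tau\tau'$.

Suppose that every cycle of this multigraph has sign product $+1$. Then there is an $s\in\{\pm1\}^d$ with $s_ls_{l'}=-\tau\tau'$ at every corner. The function $s\cdot x$ would then be strictly monotone all the way round our cycle, which is impossible. So there are distinct directions $l_1,\dots,l_r$, with $2\le r\le d$, and corners $v_1,\dots,v_r$, such that $v_i$ involves $l_i$ and $l_{i+1}$, and the signs $\sigma_i$ of these corners have product $-1$.

Attach to $c$ a record consisting of the following data:
\begin{itemize}
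\item the directions $l_1,\dots,l_r$, and the signs $\tau,\tau'$ at each $v_i$;
\item the cells containing $v_1,\dots,v_r$;
\item for each $l$, the residue of $c_l$ modulo $2t$ and the number $\lfloor2c_l/k\rfloor$.
\end{itemize}
There are $O(M^{d^2}t^d)$ records. Let $c\ne c'$ have the same record, and suppose that they agree outside the coordinates $l=l_i$ and $l'=l_{i+1}$. Their $i$th corners differ by $c'-c=ye_l+y'e_{l'}$. Each of $y,y'$ is zero or has absolute value in $[2t,k/2)$.

If $y'=0$, the two edges in direction $\tau e_l$ are translates along their axis by $y$. They come from different rods, since $|y|\ge2t$. These rods overlap, since $|y|\le k-2t$. This is impossible, and so is $y=0$.

Next suppose $\sigma_iyy'>0$, that is, $\tau y$ and $\tau'y'$ have opposite signs. Then the edge in direction $\tau e_l$ at one corner crosses the edge in direction $\tau'e_{l'}$ at the other. The crossing site is at distances $|y|$ and $|y'|$ from the two corners. It therefore belongs to two perpendicular rods of $T$, which is again impossible.

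Thus $\sigma_iyy'<0$. So the points $c$ with a given record, and with given coordinates outside $l_1,\dots,l_r$, form a frustrated set in $\br k^r$. By Proposition \ref{power} each record occurs $O(k^{d-r}k^{r-1-\delta})$ times. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{upper}.} Combine \eqref{finite} and \eqref{boundary} with Lemmas \ref{slide}--\ref{few}, and recall that $|\Lambda|=M^dk^d$ and $t=M^2$. We obtain
\begin{align}
S_d^*(k)=O\left(\frac{(\log k)^2}{Mk}+\frac{M^{d^2+2d}}{k^{1+\delta}}\right)=O\bigl(k^{-1-\eta}(\log k)^2\bigr).
\end{align}
Take $\epsilon_d=\eta/2$. \qed

\section{Super-universality and Other Conclusions}
\label{Concl}

Theorem \ref{lower} settles Conjecture \ref{conj}.

\begin{corollary}
For every $d\ge3$ one has $k^2S_d(k)/\log k\to\infty$ as $k\to\infty$. Conjecture \ref{conj} is thus true only for $d=2$.
\end{corollary}

The conjecture came from the expectation that stacks of planar tilings dominate the count. By \eqref{finite}, at most $\binom d2e^{S_2(k)|\Lambda_M|}$ tilings of $\Lambda_M$ use only two directions. By \eqref{plane} and Theorem \ref{lower}, once $k$ is large, these are an exponentially small fraction of all tilings as $M\to\infty$.

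One might still hope that the behaviour becomes independent of $d$ above some critical dimension. The two bounds together exclude this. Define
\begin{align}
\gamma_d=\liminf_{k\to\infty}\frac{-\log S_d(k)}{\log k}.
\end{align}

\begin{corollary}
The sequence $\gamma_d$ is nonincreasing, $\gamma_2=2$, and $1<\gamma_d\le d/(d-1)$ for all $d\ge2$. In particular it takes infinitely many values. Moreover, if $d\ge3$ and $d'>1+1/\epsilon_d$, then $S_{d'}(k)/S_d^*(k)$ grows at least as a positive power of $k$.
\end{corollary}

\pf Monotonicity follows from Proposition \ref{recur}, and $\gamma_2=2$ from \eqref{plane}. Theorems \ref{lower} and \ref{upper} give the bounds on $\gamma_d$. A sequence that tends to $1$ and never equals $1$ has infinitely many values. Finally, the last ratio is at least a positive constant times $k^{\epsilon_d-1/(d'-1)}$. \qed

\section{Future Directions}

The main question left open is the value of $\gamma_d$, beginning with $\gamma_3$. Our bound $d/(d-1)$ is exact for $d=2$, but we have no proof that it is exact for any larger $d$. The number $\epsilon_d$ comes from the removal lemma and is extremely small, so an explicit value would be welcome. The constant $c_d$ is also poor, and our results say nothing about the short rods used in simulations. It would be interesting to know at which length planar stacks cease to give a good approximation to the entropy.

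\end{document}
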